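\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\dl}{\mathrm{d}\log}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\hchi}{\hat{\chi}}
\newcommand{\hatom}{\hat{\omega}}
\newcommand{\hy}{\hat{y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{All commuting maps from a deformed D$_n$ cluster algebra,\\ and the symmetries of Jacobian fibrations}
\author{Claude}
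\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster map of a finite Dynkin diagram is periodic, but it can be deformed into a map of infinite order. For a two-parameter deformation in type $\rD_4$, Hone, Kim and Mase found a second, independent map commuting with the first, and lifted both to mutations in a larger cluster algebra.

We construct such a pair in type $\rD_n$ for every $n\geq 3$, lift it to a cluster algebra of rank $2n$, and find the exact degrees of the tau functions. The two maps generate the whole Mordell--Weil group of a fibration by hyperelliptic Jacobians, which we compute for all nonzero parameter values. Whenever the deformed map has infinite order, they also generate its full centralizer in the Cremona group, apart from one explicit sign change that occurs in a special case.

These results rest on a theorem for an arbitrary Newton polygon with an interior point and arbitrary boundary coefficients: the birational maps commuting with a translation of infinite order form a finite extension of the group of translations by divisors at infinity. In particular, every birational symmetry of such a flow in a generic dimer integrable system has a power that is a generalized cluster transformation.
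\end{abstract}

\section{Introduction}

In a cluster algebra of finite type, mutating once at each vertex of the Dynkin quiver, in a suitable order, gives a birational map of finite order. This is one form of Zamolodchikov periodicity. Hone and Kouloukas \cite{hk} observed that parameters can be put into the exchange relations without changing the invariant presymplectic form, and that special choices of them give integrable maps of infinite order. Our subject is the group of birational maps that commute with such a deformation.

We use cluster algebras of geometric type. A seed consists of independent variables $x_j$, some of them frozen, and a quiver with signed adjacency matrix $(b_{ij})$. The mutation $\mu_k$ replaces $x_k$ by $x_k'$, where
\[
x_k'x_k=\prod_j x_j^{[b_{jk}]_+}+\prod_j x_j^{[-b_{jk}]_+},\qquad [b]_+=\max(b,0).
\]
It also adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and removes 2-cycles. The extended exchange matrix is recorded by the monomials $\hy_k=\prod_jx_j^{b_{jk}}$, one for each mutable $k$. By \cite[Proposition 3.9]{fz4}, $\mu_k$ inverts $\hy_k$ and multiplies any other $\hy_j$ by
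\begin{equation}\label{ymut}
1+\hy_k\quad\text{for each arrow } j\to k,\qquad
\frac{\hy_k}{1+\hy_k}\quad\text{for each arrow } k\to j .
\end{equation}

For $n\geq3$ and $\al,\be\in\C^*$, consider the following deformed mutations of type $\rD_n$, in which $x_0'=1$:
\begin{equation}\label{Dn}
\begin{array}{rcll}
x_k'x_k&=&x_{k-1}'x_{k+1}+\al\be,&1\leq k\leq n-3,\\
x_{n-2}'x_{n-2}&=&x_{n-3}'x_{n-1}x_n+\al\be,\\
x_{n-1}'x_{n-1}&=&x_{n-2}'+\al,\\
x_n'x_n&=&x_{n-2}'+\be .
\end{array}
\end{equation}
They reduce to a symplectic map $\hphi$ in dimension $2g$, where throughout the discussion of type $\rD_n$ we put
\[
m=n-1,\qquad g=\lfloor m/2\rfloor .
\]
The case $n=4$ was found in \cite{hkm24} and studied by Hone, Kim and Mase in \cite{hkm25}. They showed that its elliptic surface has Mordell--Weil rank 2, constructed an independent commuting map from mutations, and computed the degree growth. They suggested that the cluster structure accounts for the entire Mordell--Weil group, and proposed the study of the abelian varieties that arise in higher rank. Two-parameter deformations in types $\mathrm{A}_{2N}$ and $\rD_{2N}$ have been lifted to cluster maps with quadratic degree growth by Grabowski, Hone and Kim \cite{ghk} and by Kim \cite{kim}, respectively.

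We extend the commuting pair and its cluster structure to every $n$ (Theorems \ref{commute} and \ref{lift}). We then prove that the pair is complete in two senses, neither of which is established in \cite{hkm25} for $n=4$. It generates the Mordell--Weil group itself, and not just a subgroup of finite index (Theorem \ref{MW}). For $\al\be\neq1$ it also generates every birational map commuting with $\hphi$, up to a sign change when $n$ is odd and $\al+\be=0$ (Theorem \ref{central}). No condition of preserving a symplectic form or a first integral is imposed on the commuting maps.

Up to finite index, this completeness holds for the Jacobian fibration of any Newton polygon (Theorem \ref{general}), and so for the dimer integrable systems of Goncharov and Kenyon \cite{gk}. The maps that can be built from moves on a dimer graph were classified in \cite{gi,gr}, following a conjecture of Fock and Marshakov \cite{fm}. Our theorem compares them with arbitrary birational maps.

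\subsection{Outline of the paper}

In section 2 we convert \eqref{Dn} into a scalar recurrence and obtain the commuting map from a symmetry of that recurrence. Section 3 gives the cluster structure, the tau functions on $\Z^2$ and their degrees. Section 4, which can be read independently, treats general Newton polygons. In section 5 we apply it to the spectral curves of \eqref{Dn}, and determine the Mordell--Weil group, the centralizer and the birational conjugacy class of $\hphi$. Section 6 contains our conclusions.

\section{Deformation of the $\rD_n$ cluster map}

Set $z_0=1$, $z_k=x_k$ for $1\leq k<m$, and $z_m=x_{n-1}x_n$. Then \eqref{Dn} induces the birational map
\begin{equation}\label{zmap}
z_k'z_k=z_{k-1}'z_{k+1}+\al\be\quad(1\leq k<m),\qquad
z_m'z_m=(z_{m-1}'+\al)(z_{m-1}'+\be),
\end{equation}
which is symmetric in $\al$ and $\be$. By \cite[Theorem 1.3]{hk} it preserves
\[
\hatom=\sum_{k=1}^{m-1}\dl z_k\wedge\dl z_{k+1}.
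\]
For odd $n$ this form is nondegenerate, and we take the phase space $\cX$ to be the torus with coordinates $z_1,\ldots,z_m$. For even $n$ its kernel generates the simultaneous scaling of $z_1,z_3,\ldots,z_m$, and we take $\cX$ to be the quotient by this scaling. The map \eqref{zmap} inverts the scale factor, so in both cases it induces a symplectic map $\hphi=\hphi_{\al,\be}$ of the $2g$-dimensional torus $\cX$. For $n=4$, the coordinates in \cite{hkm25} are $(z,w)=(z_2,z_3/z_1)$.

\begin{remark}
Three integrable cases of the four-parameter $\rD_4$ map are listed in \cite{hkm25}, where it is asked how cases (1) and (2) are related. In the notation used there, put $v=(y_1+\mathrm{b}_1)y_2$. The map becomes
\[
y_1'y_1=v+\mathrm{b}_2,\qquad v'v=(y_1'+\mathrm{b}_1)(y_1'+\mathrm{b}_3)(y_1'+\mathrm{b}_4).
\]
This is symmetric in $\mathrm{b}_1,\mathrm{b}_3,\mathrm{b}_4$, and the three cases differ only by permutations of these parameters. So they are birationally conjugate, and our results cover all of them.
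\end{remark}

\subsection{A scalar recurrence}

Define $\pi_\al:(u_0:\cdots:u_m)\mapsto(z_1,\ldots,z_m)$ by
\begin{equation}\label{pi}
z_ku_{k-1}=z_{k-1}u_k+\al u_m,\qquad 1\leq k\leq m .
\end{equation}
These equations can be solved upwards for $z$ or downwards for $u$, so $\pi_\al$ is birational. For even $n$, the scaling of the odd $z_k$ corresponds to the inverse scaling of the even $u_j$.

\begin{lem}\label{scalar}
Under $\pi_\al$, the map \eqref{zmap} corresponds to the shift $(u_0,\ldots,u_m)\mapsto(u_1,\ldots,u_n)$, where
\begin{equation}\label{mkdv}
u_n(\al u_m+u_1)=u_0(u_m+\be u_1).
\end{equation}
In the chart $u_m=1$ we have $\pi_\al^*\hatom=\sum_{k=1}^m\dl u_{k-1}\wedge\dl u_k$.
\end{lem}

\begin{proof}
Let $z'=\pi_\al(u_1:\cdots:u_n)$, so that $z_k'u_k=z_{k-1}'u_{k+1}+\al u_n$. We claim that
\begin{equation}\label{claim}
z_ku_n-z_{k-1}'u_m=\be u_k,\qquad 1\leq k\leq m.
\end{equation}
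For $k=1$ this is \eqref{mkdv}. For $k<m$, the equations defining $z_{k+1}$ and $z_k'$ give
\begin{align*}
u_k(z_{k+1}u_n-z_k'u_m)&=u_{k+1}(z_ku_n-z_{k-1}'u_m),\\
u_k(z_k'z_k-z_{k-1}'z_{k+1})&=\al(z_ku_n-z_{k-1}'u_m).
\end{align*}
The first identity proves \eqref{claim} by induction, and the second then gives \eqref{zmap} for $k<m$. The last equation of \eqref{zmap} is the product of $z_mu_n=(z_{m-1}'+\be)u_m$ and $z_m'u_m=(z_{m-1}'+\al)u_n$.

If $u_m=1$, then \eqref{pi} implies $\dl(z_ku_{k-1})\wedge\dl(z_{k-1}u_k)=0$. On summing over $k$, the mixed terms telescope to zero, and the formula for $\pi_\al^*\hatom$ remains.
\end{proof}

Equation \eqref{mkdv} is a known travelling wave reduction of the lattice modified KdV equation. Its integrals were given in \cite{krq}, and their involutivity was proved in \cite{tkq}.

\subsection{The commuting map $\hchi$}

The inversion $\iota:u_j\mapsto1/u_j$ interchanges $\al$ and $\be$ in \eqref{mkdv}. We combine it with the symmetry of \eqref{zmap}. Put
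\[
s_j=\sum_{i=1}^ju_{i-1}u_i,\qquad S_j=u_0u_m+\be s_j+\al(s_m-s_j),\qquad 0\leq j\leq m.
\]

\begin{thm}\label{commute}
The map $\pi_\be\,\iota\,\pi_\al^{-1}$ induces a birational symplectic map $\hchi$ of $\cX$ that commutes with $\hphi$. In the coordinates \eqref{pi} it is
\begin{equation}\label{udag}
u_j\mapsto u_j^\dagger=S_j/u_j .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{scalar}, $\pi_\al^{-1}$ conjugates \eqref{zmap} to the shift with parameters $(\al,\be)$. Next $\iota$ conjugates this to the shift with parameters $(\be,\al)$, and $\pi_\be$ conjugates the latter back to \eqref{zmap}. The 2-form in the lemma is independent of the parameters and invariant under $\iota$, so $\hatom$ is preserved. For even $n$ the composite inverts the scale factor, so it descends to $\cX$.

Let $N_k=u_0u_m+\be s_k$. Substitution in \eqref{pi} shows that $z^\dagger=\pi_\be\iota(u)$ has components $z_k^\dagger=N_k/(u_ku_m)$. The identity
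\[
N_kS_{k-1}-N_{k-1}S_k=\al u_{k-1}u_kS_m
\]
then says that $z^\dagger=\pi_\al(u^\dagger)$.
\end{proof}

\begin{remark}\label{compare}
For $n=4$, the commuting map of \cite{hkm25} is $\hphi^{-1}\hchi$. Indeed, with $E=z+\al+\al w$, the first component of $\hphi^{-1}\hchi$ is
\[
\frac{(E+\al zw)(zw+\be E)+\al z^2w(z+\al)}{z(z+\al)E},
\]
which expands to the function $z^\dagger$ of that paper. The second components then agree, because both maps commute with $\hphi$ and $w$ is a rational function of $z$ and $\hphi^*z$.
\end{remark}

\section{Cluster structure and tau functions}

\subsection{Extended cluster algebra}

In this section $\al,\be$ are frozen variables. Take $2n$ mutable variables $F=(F_0,\ldots,F_m)$ and $G=(G_0,\ldots,G_m)$, and project to $\cX$ by setting $u_j=G_j/F_j$. Let $\Sigma(F,G)$ be the seed with
\begin{equation}\label{seed}
\begin{array}{lll}
\hy(F_0)=\be u_1/u_m,&\hy(F_j)=u_{j+1}/u_{j-1},&\hy(F_m)=u_0/(\al u_{m-1}),\\[2pt]
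\hy(G_0)=\al u_m/u_1,&\hy(G_j)=u_{j-1}/u_{j+1},&\hy(G_m)=u_{m-1}/(\be u_0),
\end{array}
\end{equation}
where $0<j<m$. With indices modulo $n$, its arrows between mutable vertices are
\[
F_j\to F_{j+1},\qquad G_j\to G_{j+1},\qquad F_{j+1}\to G_j,\qquad G_{j+1}\to F_j .
\]
Define $F_n$, $G_n$ and $H=(H_0,\ldots,H_m)$ by
\begin{equation}\label{exch}
F_0G_n=G_mF_1+\be G_1F_m,\qquad G_0F_n=\al G_mF_1+G_1F_m,\qquad H_j=F_jS_j .
\end{equation}
By \eqref{mkdv} and \eqref{udag}, the maps
\[
\psi:(F,G)\mapsto(F_1,\ldots,F_n,G_1,\ldots,G_n),\qquad \chi:(F,G)\mapsto(G,H)
\]
are lifts of $\hphi$ and $\hchi$.

For $\chi$ we use the mutation sequence attached to an oriented cycle in \cite{gs,ilp,mot}. Commuting actions of this kind go back to Kajiwara, Noumi and Yamada \cite{kny}, and are studied on Y-seeds in \cite{mot}. We give the calculation in full, since we need the cluster variables and the frozen rows of the exchange matrix.

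\begin{thm}\label{lift}
The maps $\psi$ and $\chi$ are commuting cluster maps that preserve the extended exchange matrix of \eqref{seed}. Up to permutations, they are compositions of $2$ and $2n-2$ mutations, respectively.
\end{thm}

\begin{proof}
\emph{The map $\psi$.} The vertices $F_0,G_0$ are not adjacent, and mutating them gives $G_n,F_n$, with
\[
\hy(G_n)=u_m/(\be u_1),\qquad \hy(F_n)=u_1/(\al u_m).
\]
By \eqref{ymut} and \eqref{mkdv}, the two mutations multiply $\hy(G_1)$ and $\hy(F_m)$ by $\al u_n/u_0$, and multiply $\hy(F_1)$ and $\hy(G_m)$ by $\be u_0/u_n$. The result is \eqref{seed} with all indices raised by one.

\emph{The map $\chi$.} Give the vertex $F_j$ the label $j$. Put $e_j=u_{j-1}u_j$ for $1\leq j\leq m$, $e_0=u_0u_m/\be$ and $e_n=u_0u_m/\al$. Then \eqref{seed} reads
\begin{equation}\label{eform}
\hy_j=e_{j+1}/e_j,\qquad \hy(G_j)=\kappa_je_j/e_{j+1},
\end{equation}
where $\kappa_0=\kappa_m^{-1}=\al\be$ and the other $\kappa_j$ equal 1. If $H_j$ is placed at vertex $j$, then $\Sigma(G,H)$ has the same mutable quiver. It satisfies \eqref{eform} after the substitution
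\begin{equation}\label{subst}
e_j\mapsto\frac{e_j}{S_{j-1}S_j}\quad(1\leq j\leq m),\qquad e_0\mapsto\frac{e_n}{S_0S_m},\qquad e_n\mapsto\frac{e_0}{S_0S_m}.
\end{equation}
Since $S_j=S_0+(\be-\al)s_j$, this substitution sends $s_j=e_1+\cdots+e_j$ to $s_j/(S_0S_j)$.

Apply $\mu_1,\ldots,\mu_{m-1}$ to $\Sigma(F,G)$, in this order. By induction, just before $\mu_k$ we have $\hy_k=e_{k+1}/s_k$, and the arrows at $k$ are as follows. The incoming ones start at $0$, at $G_{k+1}$ and, if $k\geq2$, at $G_k$. The outgoing ones end at $k+1$, at $k-1$ if $k\geq2$, and at $G_{k-1}$ if $k\leq2$. Hence the new variable at $k$ is $F_0F_{k+1}s_{k+1}$, divided by $G_1$ if $k=1$. By \eqref{ymut}, at the end we have
\begin{equation}\label{table}
\begin{gathered}
\hy_0=\frac{s_m}{e_0},\qquad \hy_m=\frac{e_n}{s_m},\qquad \hy_{m-1}=\frac{s_{m-1}}{e_m},\qquad \hy(G_1)=\hy_1,\\
\hy_k=\frac{1}{\hy(G_{k+1})}=\frac{s_ke_{k+2}}{e_{k+1}s_{k+2}}\quad(1\leq k\leq m-2),\\
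\hy(G_0)=\frac{\al\be\, e_0e_2}{e_1s_2},\qquad \hy(G_m)=\frac{e_ms_m}{\al\be\, e_ns_{m-1}} .
\end{gathered}
\end{equation}
The same mutations applied to $\Sigma(G,H)$ give the same new variables, because $H_0H_js_j/(S_0S_j)=F_0F_js_j$. They give the image of \eqref{table} under \eqref{subst}.

In the seed \eqref{table}, vertex $0$ has arrows to $G_0$ and $G_m$, and an arrow from $m-1$ (and one from $G_1$ if $m=2$). Vertex $m$ has the opposite arrows. Mutating at $0$ and $m$ produces
\[
\frac{G_0G_m+\be F_0F_ms_m}{F_0}=H_m,\qquad \frac{G_0G_m+\al F_0F_ms_m}{F_m}=H_0 .
\]
These two mutations invert $\hy_0$ and $\hy_m$. They multiply $\hy_{m-1}$ by $S_m/S_0$, multiply $\hy(G_0)$ and $\hy(G_m)$ by $\be S_0/(\al S_m)$, keep $\hy(G_1)=\hy_1$, and change nothing else. After transposing the labels $0$ and $m$, this is exactly the effect of \eqref{subst} on \eqref{table}. So the two seeds now coincide, and $\mu_{m-1},\ldots,\mu_1$ lead to $\Sigma(G,H)$.

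\emph{Commutativity.} Let $S_j'$ denote $S_j$ evaluated on $(u_1,\ldots,u_n)$. Equation \eqref{mkdv} gives $S_{j-1}'=S_j$ for $1\leq j\leq m$. Put $S_n=S_m'$ and $H_n=F_nS_n$, so that $\chi\psi(F,G)=(G_1,\ldots,G_n,H_1,\ldots,H_n)$. This equals $\psi\chi(F,G)$ if $(G,H)$ satisfies the first two relations in \eqref{exch}. Divided by $F_1F_m$, those relations are
\[
u_1(S_n-S_m)=u_m(\be S_1-\al S_n),\qquad u_m(S_1-S_0)=u_1(\be S_0-\al S_m).
\]
Both follow from $S_j-S_{j-1}=(\be-\al)u_{j-1}u_j$ and $\be S_j-\al S_{j+m}=(\be-\al)u_ju_{j+m}$.
\end{proof}

\subsection{Degree growth on the $\Z^2$ lattice}

By commutativity, there is a single family of cluster variables $\tau_{k,l}$, $(k,l)\in\Z^2$, such that
\[
\psi^k\chi^l(F,G)=(\tau_{k,l},\ldots,\tau_{k+m,l},\ \tau_{k,l+1},\ldots,\tau_{k+m,l+1}).
\]
With $u_{k,l}=\tau_{k,l+1}/\tau_{k,l}$, the relations \eqref{exch} become
\begin{equation}\label{tau}
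\begin{aligned}
\tau_{k,l}\,\tau_{k+n,l+1}&=\tau_{k+m,l+1}\tau_{k+1,l}+\be\,\tau_{k+1,l+1}\tau_{k+m,l},\\
\tau_{k,l+1}\,\tau_{k+n,l}&=\al\,\tau_{k+m,l+1}\tau_{k+1,l}+\tau_{k+1,l+1}\tau_{k+m,l},\\
\tau_{k,l+2}&=\tau_{k,l}\,S_0(u_{k,l},\ldots,u_{k+m,l}).
\end{aligned}
\end{equation}
By the Laurent phenomenon, $\tau_{k,l}$ is a Laurent monomial in $F,G$ times a polynomial $\mathrm{N}_{k,l}\in\Z[\al,\be][F,G]$ that is divisible by no $F_i$ or $G_i$.

\begin{thm}\label{degree}
Let $q=\lfloor k/m\rfloor$. For all $(k,l)\in\Z^2$, the degree of $\mathrm{N}_{k,l}$ in $F,G$ is
\[
q\big(2k-m(q+1)\big)+\tfrac12 n\,l(l-1)=\frac{k^2}{n-1}+\frac{n\,l^2}{2}+O(|k|+|l|).
\]
\end{thm}

\begin{proof}
Fix an initial variable $F_i$ or $G_i$. Let $d_{k,l}$ be its exponent in the denominator of $\tau_{k,l}$, and put $v_{k,l}=d_{k,l+1}-d_{k,l}$. All the expressions are subtraction-free, so $d_{k,l}$ satisfies the max-plus form of \eqref{tau}. This is equivalent to $v_{k+n,l}=v_{k,l}$ together with
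\begin{align}
d_{k+n,l}-d_{k+m,l}-d_{k+1,l}+d_{k,l}&=\max(v_{k-1,l},v_{k+1,l})-v_{k,l},\label{trop1}\\
v_{k,l+1}+v_{k,l}&=\max_j\,(v_{j-1,l}+v_{j,l}).\label{trop2}
\end{align}
Let $\epsilon_k$ be 1 if $k\equiv i\pmod n$, and 0 otherwise. Then $v_{k,0}=\epsilon_k$ for $F_i$, and $v_{k,0}=-\epsilon_k$ for $G_i$. As $n\geq3$, the respective solutions of \eqref{trop2} are
\[
v_{k,l}=\lceil l/2\rceil+(-1)^l\epsilon_k,\qquad v_{k,l}=\lfloor l/2\rfloor-(-1)^l\epsilon_k .
\]
At $l=0$ the right side of \eqref{trop1} is $\epsilon_{k-1}+\epsilon_{k+1}-\epsilon_k$ for $F_i$, and $\epsilon_k$ for $G_i$.

Each $\tau_{k,l}$ is homogeneous of degree one, so $D_{k,l}=\deg\mathrm{N}_{k,l}$ is one plus the sum of $d_{k,l}$ over the $2n$ initial variables. Summing gives
\[
D_{k,l+1}-D_{k,l}=nl,\qquad D_{k+n,0}-D_{k+m,0}-D_{k+1,0}+D_{k,0}=2 .
\]
Since $D_{k,0}=0$ for $0\leq k\leq m$, we get $D_{k+1,0}-D_{k,0}=2\lfloor k/m\rfloor$, and the formula follows.
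\end{proof}

For $n=4$, the leading coefficients in the directions $(1,0)$, $(-1,1)$ and $(0,1)$ are in the ratio $1:7:6$. In view of Remark \ref{compare}, this agrees with the degree growth found in \cite{hkm25}.

\section{Jacobian fibrations from Newton polygons}

In this section $\Delta$ is any convex lattice polygon, $I$ is its set of interior lattice points, and $g=|I|\geq1$. Write $\xi=(\la,\eta)$ for coordinates on $T=(\C^*)^2$. Fix a Laurent polynomial $\cF_0$ supported on the boundary of $\Delta$, with nonzero coefficients at the vertices, and put
\[
\cF_h=\cF_0+\sum_{a\in I}h_a\xi^a,\qquad h\in\C^g .
\]
No genericity is assumed for $\cF_0$. Let $C_h$ be the closure of $\{\cF_h=0\}$ in the toric surface of $\Delta$. It avoids the torus fixed points. Its points outside $T$, called the \emph{points at infinity}, are given by the roots of the edge polynomials of $\cF_0$, and do not depend on $h$.

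A general $C_h$ is smooth. Inside $T$ this is Bertini's theorem. At infinity it holds because each edge has a point $a\in I$ at lattice distance one, and $h_a$ enters the derivative of $\cF_h$ transverse to the corresponding boundary divisor. (Take $a\in I$ nearest to the line of the edge, and apply Pick's formula to the triangle spanned by $a$ and a primitive segment of the edge.) The curve is ample, hence connected. By adjunction it has genus $g$, and its canonical map is $(\xi^a)_{a\in I}$.

Let $C$ be the generic curve, over $K=\C(h)$, and let $J$ be its Jacobian. Let $\cJ\dashrightarrow\C^g$ be a complex variety with generic fibre $J$. The Mordell--Weil group $J(K)$ acts birationally on $\cJ$ by translations. As $C$ has $K$-rational points, $J(K)=\mathrm{Pic}^0(C)$.

\subsection{The Mordell--Weil group}

The first lemma is an affine version of the usual Shioda--Tate argument. Let $\cR=\C[\la^{\pm1},\eta^{\pm1},h]/(\cF_h)$. Call an irreducible $\rho\in\C[h]$ \emph{special} if $\cF_h$ is a reducible Laurent polynomial for general $h$ on $\{\rho=0\}$.

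\begin{lem}\label{gen}
The group $J(K)$ is generated by differences of points at infinity. The group of functions on $C$ with all zeros and poles at infinity is generated by $K^*$, $\la$, $\eta$ and the prime factors in $\cR$ of the special polynomials.
\end{lem}

\begin{proof}
Solving $\cF_h=0$ for one $h_a$ shows that $\cR$ is a polynomial ring over $\C[\la^{\pm1},\eta^{\pm1}]$. It is therefore factorial, and its units are constant multiples of monomials. The coordinate ring of the affine part of $C$ is obtained from $\cR$ by inverting all nonzero elements of $\C[h]$. This ring is again factorial, so every divisor on $C$ is equivalent to one supported at infinity. Its units are generated by those of $\cR$ and the prime factors of the irreducible $\rho\in\C[h]$.

If $\rho$ is not special, then $\cF_h$ is irreducible over the fraction field of $\C[h]/(\rho)$. Also $\cR/(\rho)$ is torsion-free over $\C[h]/(\rho)$, since the coefficient of $\cF_h$ at a vertex is a unit. So $\rho$ is prime in $\cR$, and contributes only an element of $K^*$.
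\end{proof}

The next lemma is a version, with the boundary held fixed, of the theorem of Ciliberto and van der Geer \cite{cvdg} on Jacobians of hyperplane sections. The use of correspondences on the universal family comes from that setting.

\begin{lem}\label{end}
If $g\geq2$, then $\mathrm{End}_K(J)=\Z$.
\end{lem}

\begin{proof}
Let $Z\subset T\times T$ be the open set of pairs $(\xi_1,\xi_2)$ for which the vectors $(\xi_1^a)_{a\in I}$ and $(\xi_2^a)_{a\in I}$ are linearly independent. The equations $\cF_h(\xi_1)=\cF_h(\xi_2)=0$ define a Zariski locally trivial bundle of affine spaces over $Z$. Its divisor class group is zero, and hence so is that of its generic fibre over $\C^g$.

This fibre is the open subset of $C\times C$ where both points lie in $T$ and have distinct canonical images. Thus $\mathrm{Pic}(C\times C)$ is generated by the components of the complement. These are fibres of the two projections, the diagonal, and the graph of the hyperelliptic involution if there is one. They induce the endomorphisms $0$, $1$ and $-1$. Every $K$-endomorphism of $J$ is induced by a divisor class on $C\times C$ \cite[Corollary 6.3]{milne}, so it is an integer.
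\end{proof}

\subsection{Birational symmetries}

To control maps that move the fibres, we need to know that the curves vary in moduli in every direction.

\begin{lem}\label{var}
The map from $\C^g$ to the moduli space of curves, $h\mapsto[C_h]$, is generically finite onto its image.
\end{lem}

\begin{proof}
Otherwise there is a curve in $\C^g$ whose general points give smooth curves isomorphic to a fixed curve $C_*$. This family becomes trivial after a finite base change. So there is a smooth projective curve $B$, and a dominant rational map $(\la,\eta):Y=C_*\times B\dashrightarrow T$ that identifies the general fibre over $B$ with some $C_h$. Consider the rational 2-form $\Omega=\dl\la\wedge\dl\eta$ on $Y$.

Let $E$ be a prime divisor along which $\la,\eta$ have orders $i,j$. Then $\Omega$ has at most a simple pole on $E$, with residue $\pm\dl(\la^j\eta^{-i})|_E$. Suppose that $E$ dominates $B$ and $(i,j)\neq(0,0)$. Then $E$ is sent to a single point at infinity. Near that point of the toric surface, every monomial is a unit times a power of the local equation of the boundary. The monomial $\la^j\eta^{-i}$ has order zero along $E$, so it is a unit there and is constant on $E$. Hence the residue vanishes.

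The poles of $\Omega$ therefore lie on fibres of $Y\to B$. These are smooth and disjoint, so the residues are holomorphic 1-forms. A holomorphic form of the shape $\dl f$ on a projective curve is zero. Thus $\Omega$ is holomorphic, and $\int_Y\Omega\wedge\overline\Omega$ is finite. This is impossible, since $Y$ dominates $T$, which has infinite volume for this form.
\end{proof}

\begin{thm}\label{general}
Let $\Delta$ and $\cF_0$ be as above, and let $p\in J(K)$ have infinite order. Every birational map of $\cJ$ that commutes with translation by $p$ permutes the fibres. The group of all such maps contains $J(K)$, the group of translations by divisors of degree zero at infinity, as a normal subgroup of finite index.
\end{thm}

\begin{proof}
The variety $J$ is simple over $K$ and has just one principal polarization over $K$. This is clear for $g=1$, and follows from Lemma \ref{end} for $g\geq2$. In particular $\Z p$ is Zariski dense in $J$. A rational function invariant under translation by $p$ is then invariant under all translations, so the field of invariants is $K$.

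A commuting map $\Psi$ preserves this field, and so covers a birational map $\sigma$ of $\C^g$. It induces a birational map from $J$ to its pullback $\sigma^*J$. Any birational map of abelian varieties is a group isomorphism followed by a translation. This shows that $\Psi$ normalizes $J(K)$.

The group isomorphism respects the principal polarizations, by their uniqueness. Torelli's theorem then gives $C_{\sigma(h)}\cong C_h$ for general $h$. So $\sigma$ fixes the subfield of $K$ pulled back from the moduli space. By Lemma \ref{var}, $K$ is finite over that subfield, and only finitely many $\sigma$ can occur. If $\sigma$ is the identity, the group automorphism fixes $p$. By density it is the identity, and $\Psi\in J(K)$. The description of $J(K)$ is Lemma \ref{gen}.
\end{proof}

We recall two facts about a minimal bipartite graph on the torus with Newton polygon $\Delta$. Consider its edge weights modulo gauge, with the monodromies along zig-zag paths fixed at generic values. The spectral transform identifies this phase space birationally with $\cJ$, for a suitable $\cF_0$ \cite{gk,fock}. Translation by any divisor of degree zero at infinity is induced by a \emph{generalized cluster transformation}, that is, a sequence of elementary moves and geometric $R$-matrix transformations of the graph \cite{gr}. Lemma \ref{gen} and Theorem \ref{general} now give the following.

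\begin{cor}
On this phase space, every birational translation along the fibres is a generalized cluster transformation. If such a translation has infinite order, then every birational map commuting with it has a positive power that is a generalized cluster transformation.
\end{cor}

\section{Spectral curves and centralizer of the deformed $\rD_n$ map}

\subsection{The Jacobian fibration}

We return to arbitrary $\al,\be\in\C^*$. Let
\[
L_j=\begin{pmatrix}a_j&1\\ \la&\tilde a_j\end{pmatrix},\qquad
(a_0,\tilde a_0)=\Big(\frac{\al u_m}{u_0},\frac{\be u_0}{u_m}\Big),\qquad
(a_j,\tilde a_j)=\Big(\frac{u_{j-1}}{u_j},\frac{u_j}{u_{j-1}}\Big)\quad(1\leq j\leq n),
\]
and form the monodromy matrix
\[
M=L_0L_1\cdots L_m=\begin{pmatrix}A&U\\ \la W&V\end{pmatrix}.
\]
Primes will denote the shift in Lemma \ref{scalar}. Equation \eqref{mkdv} gives $L_0L_1=L_nL_0'$, and therefore $M'=L_n^{-1}ML_n$.

Each $L_j$ is a diagonal matrix plus $\Lambda=\left(\begin{smallmatrix}0&1\\ \la&0\end{smallmatrix}\right)$, and $\Lambda^2=\la$. Expanding in $\Lambda$ shows that $A(0)=\al$, $V(0)=\be$, $\deg(A-V)\leq g$, and
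\[
t(\la):=\operatorname{tr}M=\al+\be+h_1\la+\cdots+h_g\la^g+\big(1+(-1)^n\big)\la^{g+1}.
\]
The spectral curve is
\begin{equation}\label{curve}
\eta^2-t(\la)\eta+\delta(\la)=0,\qquad \delta=\det M=(\al\be-\la)(1-\la)^m .
\end{equation}
Up to the sign of $h$, this is the family of section 4 for the triangle with vertices $(0,0)$, $(n,0)$, $(0,2)$. For general $h$ the polynomial $t^2-4\delta$ has degree $2g+1$, so there is one point $O$ over $\la=\infty$. The other points outside $T$ are
\[
P=(1,0),\qquad Q=(\al\be,0),\qquad R=(0,\be),\qquad R^*=(0,\al),
\]
and we have
\begin{equation}\label{divs}
(\la)=R+R^*-2O,\qquad (\eta)=mP+Q-nO .
\end{equation}
Put $p=[P-O]$ and $r=[R-O]$. Following the standard description of hyperelliptic Jacobians \cite{mumford}, attach to $M$ the divisor $\cD=\{U=0,\ \eta=V\}$.

\begin{propn}\label{linear}
The map sending a point of $\cX$ to $(h,[\cD-gO])$ is a birational equivalence between $\cX$ and $\cJ$. Under it, $\hphi$ and $\hchi$ are the translations by $p$ and $r$.
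\end{propn}

\begin{proof}
With $\Gamma(a)=\left(\begin{smallmatrix}1&0\\ a&1\end{smallmatrix}\right)$ we have
$L_j=\Gamma(\tilde a_j)\left(\begin{smallmatrix}0&1\\ \la-a_j\tilde a_j&0\end{smallmatrix}\right)\Gamma(a_j)$. Hence
\[
\Gamma(\tilde a_0)^{-1}M\,\Gamma(\tilde a_0)=
\begin{pmatrix}c_0&1\\ \la-\al\be&0\end{pmatrix}
\begin{pmatrix}c_1&1\\ \la-1&0\end{pmatrix}\cdots
\begin{pmatrix}c_m&1\\ \la-1&0\end{pmatrix},
\]
where $c_k=a_k+\tilde a_{k+1}$ for $k<m$ and $c_m=a_m+\tilde a_0$. By \eqref{pi}, $c_0=z_1$ and $c_k=(z_{k-1}+z_{k+1})/z_k$ for $0<k<m$. So $c_0,\ldots,c_{m-1}$ are birational coordinates on $z$-space. Comparing first rows gives
\begin{equation}\label{UA}
U=U_m,\qquad A\equiv(\la-1)U_{m-1}\pmod U,
\end{equation}
where $U_0=1$, $U_1=c_0$ and $U_{k+1}=c_kU_k+(\la-1)U_{k-1}$.

The polynomial $U_k$ has degree $\lfloor k/2\rfloor$ in $\la$, and is monic for even $k$. At any fixed $\la$ it is a nonzero function of the $c_j$, with top term $c_0\cdots c_{k-1}$. For even $n$, the scaling of the odd $z_k$ scales the odd $U_k$ and fixes the others, so we may normalize $U$ to be monic.

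Let $\mathcal Y$ be the set of pairs $(U,\bar A)$, with $U$ monic of degree $g$ and coprime to $\la\delta$, and $\bar A$ a unit modulo $U$. It is open in $\C^{2g}$, and \eqref{UA} defines a rational map $\cX\dashrightarrow\mathcal Y$. From the image of a general point we recover $U_{m-1}$ modulo $U$. This determines $U_{m-1}$, which either has degree less than $g$ or is monic of degree $g$. We then recover $c_k=U_{k+1}(1)/U_k(1)$ and $U_{k-1}$ in descending order. The map is thus generically injective, and is birational because the dimensions agree.

A point of $\mathcal Y$ determines a unique $h$ with $t\equiv\bar A+\delta/\bar A\pmod U$, and the divisor $\{U=0,\ \eta=\delta/\bar A\}$ on $C_h$. Conversely, $g$ general points of a general $C_h$ come from exactly one point of $\mathcal Y$, by interpolation. By Jacobi inversion, $\mathcal Y$ is birational to $\cJ$. As $AV\equiv\delta\pmod U$, this proves the first assertion. It also shows that $(h,\cD)$, as a function of $z$, is symmetric in $\al$ and $\be$.

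At a general point, $M$ has the eigenvector $(1,f)^T$ with $f=(\eta-A)/U$. Since $2(\eta-A)=\sqrt{t^2-4\delta}+V-A$ has a pole of order $2g+1$ at $O$, the polar divisor of $f$ is $\cD+O$. Applying $\iota$ and interchanging $\al,\be$ replaces $M$ by
\[
\Lambda M\Lambda^{-1}=\begin{pmatrix}V&W\\ \la U&A\end{pmatrix}.
\]
By the symmetry just noted, this matrix gives the curve and the divisor $\cD^\dagger$ of the image under $\hchi$. So both maps preserve $h$. The eigenvector components $f'$ and $f^\dagger=(\eta-V)/W$ of the two images satisfy
\[
(f'+a_n)(\tilde a_n-f)=1-\la,\qquad f^\dagger f=\la .
\]
Hence $f'+a_n$ and $f^\dagger$ vanish on $\cD$. The first also vanishes at $P$, since at $\la=1$ the last factor $L_n$ of $M'$ annihilates $(1,-a_n)^T$. The second vanishes at $R$, since $V(0)=\be$. Each has degree $g+1$, so
\[
(f'+a_n)=\cD+P-\cD'-O,\qquad (f^\dagger)=\cD+R-\cD^\dagger-O .\qedhere
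\]
\end{proof}

\begin{remark}
The involutivity of the $h_i$ (compare \cite{tkq}) can be read off from this picture. If $p$ has infinite order, the restriction of $\hatom$ to the generic fibre is invariant under a dense set of translations, so it is holomorphic on a general fibre. Its periods on a Zariski open set lie in $(2\pi i)^2\Z$. The class of its imaginary part thus vanishes on that set, and is a combination of divisor classes. These have Hodge type $(1,1)$, so the restriction is zero. In the variables $u_j$ the brackets $\{h_i,h_j\}$ are polynomial in $\al,\be$, and $p$ has infinite order for $\al\be\neq1$ by the next theorem. So the brackets always vanish, and both maps are Liouville integrable.
\end{remark}

\subsection{Generators and relations}

\begin{thm}\label{MW}
For all $n\geq3$ and $\al,\be\in\C^*$, the maps $\hphi$ and $\hchi$ generate the Mordell--Weil group $J(K)$. A complete set of relations for this abelian group is
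\[
\hphi^{\,n}=\mathrm{id}\ \text{ if }\al\be=1,\qquad \hchi^2=\mathrm{id}\ \text{ if }\al=\be,
\]
together with, for $n=4$ only, $\hchi=\hphi^2$ if $\al=1$ and $\hchi=\hphi^{-2}$ if $\be=1$. In all other cases $J(K)\cong\Z^2$.
\end{thm}

\begin{proof}
By Lemma \ref{gen} and \eqref{divs}, $p$ and $r$ generate $J(K)$. The divisor of $\eta$ eliminates $[Q-O]$ if $Q\neq P$, and gives $np=0$ if $Q=P$. The divisor of $\la$ eliminates $[R^*-O]$ if $R^*\neq R$, and gives $2r=0$ if $R^*=R$. Any further relation comes from a special polynomial.

A reducible member of \eqref{curve} has the form $(\eta-\delta_1)(\eta-\delta_2)$, where $\delta_1,\delta_2\in\C[\la]$, $\delta_1\delta_2=\delta$ and $\{\delta_1(0),\delta_2(0)\}=\{\al,\be\}$. There are finitely many of these, so there is no special polynomial when $g\geq2$. For $n=3$ there is no reducible member, since $\delta_1+\delta_2$ would have degree at least 2.

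For $n=4$, the leading term of $t$ forces both $\delta_i$ to be monic quadratics. They are then $(1-\la)^2$ and $(1-\la)(\al\be-\la)$. This happens exactly when $\al=1$ or $\be=1$, and for a single value $h_1=h_*$. In $\cR$ the product of the two factors $\eta-\delta_i$ is $(h_1-h_*)\la\eta$, so only one of them need be considered. The function $\eta-(1-\la)^2$ has norm $(h_*-h_1)\la(1-\la)^2$ over $K(\la)$, so its divisor is $2P+(0,1)-3O$. This gives the remaining relations.
\end{proof}

At $\al=\be=1$ the Mordell--Weil group is therefore $\Z/n\times\Z/2$, or $\Z/4$ if $n=4$. So the Zamolodchikov periodicity of the reduced map is translation by a torsion point, as anticipated in \cite{hkm25}. The map $\hphi$ has order $n$ on the whole curve $\al\be=1$, and infinite order everywhere else.

\subsection{The centralizer in the Cremona group}

For odd $n$, let $\varepsilon$ be the involution $z_k\mapsto(-1)^kz_k$. By \eqref{zmap}, it conjugates $\hphi_{\al,\be}$ to $\hphi_{-\al,-\be}$.

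\begin{thm}\label{central}
Let $n\geq3$ and $\al\be\neq1$.
\begin{enumerate}
\item[(i)] The birational maps of $\cX$ that commute with $\hphi$ are exactly the maps $\hphi^k\hchi^l$ with $k,l\in\Z$, unless $n$ is odd and $\al+\be=0$. In that case they are the maps $\hphi^k\hchi^l$ and $\varepsilon\hphi^k\hchi^l$.
\item[(ii)] The map $\hphi_{\tilde\al,\tilde\be}$ is birationally conjugate to $\hphi_{\al,\be}$ if and only if $\{\tilde\al,\tilde\be\}=\{\al,\be\}$, or $n$ is odd and $\{\tilde\al,\tilde\be\}=\{-\al,-\be\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi$ be a birational map conjugating $\hphi_{\al,\be}$ to $\hphi_{\tilde\al,\tilde\be}$, and mark the objects belonging to the latter with tildes. By Theorem \ref{MW} both maps have infinite order, and $\tilde\al\tilde\be\neq1$. As in the proof of Theorem \ref{general}, $\Psi$ identifies their fields of invariants. We may thus regard $\tilde C$ as a curve over $K$. Then $\Psi$ is an isomorphism $\theta:J\to\tilde J$ of principally polarized abelian varieties followed by a translation, and $\theta(p)=\tilde p$.

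We claim that, over $\overline K$, $\theta$ is induced by an isomorphism of curves taking $P,O$ to $\tilde P,\tilde O$. For $g=1$, identify each curve with its Jacobian using $O$ and $\tilde O$. For $g\geq2$ the curves are hyperelliptic, so by Torelli's theorem \cite[Theorem 12.1]{milne} $\theta$ is induced by an isomorphism $\vartheta:C\to\tilde C$. Then
\[
\vartheta(P)+\tilde O\sim\tilde P+\vartheta(O).
\]
If these divisors were different, they would belong to the hyperelliptic pencil, forcing $\vartheta(P)=\tilde O$. But $\tilde O$ is a Weierstrass point and $P$ is not, since $t(1)\neq0$. So the divisors are equal, which proves the claim.

Identify the two curves in this way. From $[Q-O]=-mp=[\tilde Q-O]$ we get $Q=\tilde Q$. Both $1-\la$ and $1-\tilde\la$ vanish at $P$ and have polar divisor $2O$, while $\eta$ and $\tilde\eta$ have the same divisor. Hence
\[
1-\tilde\la=\nu(1-\la),\qquad \tilde\eta=\gamma\eta,\qquad \nu,\gamma\in\overline K^{\,*}.
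\]
Evaluation at $Q$ gives $\nu=(1-\tilde\al\tilde\be)/(1-\al\be)\in\C$. Comparing the quadratic equations for $\eta$ and $\tilde\eta$ gives
\[
\tilde t(\tilde\la)=\gamma\,t(\la),\qquad \tilde\delta(\tilde\la)=\gamma^2\delta(\la).
\]
The second equation implies $\gamma^2=\nu^n$, so $\gamma\in\C$. Setting $\tilde\la=0$ in the first shows that $t(1-1/\nu)\in\C$. As $h_1,\ldots,h_g$ are algebraically independent, this forces $\nu=1$. Consequently
\[
\gamma=\pm1,\qquad \tilde\al\tilde\be=\al\be,\qquad \tilde\al+\tilde\be=\gamma(\al+\be),\qquad \Psi^*\tilde h=\gamma h .
\]
For even $n$, the leading coefficient of $t$ gives $\gamma=1$. This proves that the conditions in (ii) are necessary. They are sufficient by the symmetry of \eqref{zmap} and the existence of $\varepsilon$.

Now take $(\tilde\al,\tilde\be)=(\al,\be)$. Then $\Psi\mapsto\gamma$ is a homomorphism from the centralizer to $\{\pm1\}$. If $\gamma=1$, then $h$, $\la$ and $\eta$ are all fixed, so $\theta$ is the identity. The kernel is therefore $J(K)$, which is generated by $\hphi$ and $\hchi$. The value $\gamma=-1$ requires $n$ odd and $\al+\be=0$. In that case $\varepsilon$ commutes with $\hphi$, and it is not in $J(K)\cong\Z^2$ because it has order two. This proves (i).
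\end{proof}

\section{Conclusions}

The commuting pair of \cite{hkm25} belongs to a family that exists in every rank. For $\al\be\neq1$, apart from the sign change $\varepsilon$, three groups coincide: the centralizer of the deformed $\rD_n$ map in the Cremona group, the Mordell--Weil group of its invariant fibration, and the group induced by the cluster maps $\psi$ and $\chi$. This confirms, for all $n$, the suggestion that mutations account for the whole Mordell--Weil group.

For a general Newton polygon we have shown that the centralizer is a finite extension of the Mordell--Weil group, but we have not determined the finite quotient. The involution $\varepsilon$ shows that it can be nontrivial and can depend on the boundary coefficients. It would also be useful to extend section 4 to curves with prescribed singularities at infinity, with a view to deformed cluster maps of other Dynkin types.

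\end{document}
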